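\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\I{\mathcal{I}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\VV{\mathcal{V}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\Cont{\operatorname{Cont}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Hess{\operatorname{Hess}}
\def\tr{\operatorname{tr}}
\def\ev{\operatorname{ev}}
\def\Id{\operatorname{Id}}

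\begin{document}

\title{On contact mapping classes and flux groups of prequantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prequantization over a closed symplectic manifold $M$ carries contact mapping classes parametrized by $H^1(M,\Z)$ modulo the flux group. Allout and Sa\u glam proved that these classes are pairwise distinct under a monotonicity assumption and an assumption on $\pi_1(M)$, and left open whether this always holds. We show that it does not: there are monotone examples with trivial flux group in which a subgroup $\Z^2$ of these classes is trivial. We also extend their theorem. The assumption on $\pi_1(M)$ can be weakened, and dropped when $\chi(M)\neq0$. For manifolds of Lefschetz type, monotonicity is unnecessary once the symplectic form is replaced by a large multiple.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected integral symplectic manifold of dimension $2n$. Let $\pi:(V,\lambda)\to(M,\omega)$ be a prequantization, that is, a principal circle bundle with a connection form $\lambda$ such that $d\lambda=\pi^*\omega$, and put $\xi=\ker\lambda$. A closed integral $1$-form $\alpha$ on $M$ generates a symplectic flow whose time-one map lifts to a strict contactomorphism $L_\alpha$ of $(V,\lambda)$. This gives a homomorphism
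$$\I:H^1(M,\Z)\to\pi_0(\Cont(V,\xi)),\qquad [\alpha]\mapsto[L_\alpha].$$
Allout and Sa\u glam \cite{AS} showed that $L_\alpha$ is isotopic to the identity through \emph{strict} contactomorphisms exactly when $[\alpha]$ lies in the flux group $\Gamma_\omega$. In particular $\Gamma_\omega\subset\ker\I$. Their main result \cite[Theorem 1.1]{AS} says that $\I$ is injective if $[\omega]$ is a real multiple of $c_1(TM)$ on $\pi_2(M)$ and all abelian subgroups of $\pi_1(M)$ have rank at most one. They leave open whether $\I$ is injective on $H^1(M,\Z)/\Gamma_\omega$ without any assumption, that is, whether
\begin{equation}\label{question}
\ker\I=\Gamma_\omega
\end{equation}
for every prequantization. In this paper we relax both assumptions of their theorem, and we show that \eqref{question} is false in general.

Recall that $(M,\omega)$ is of \emph{Lefschetz type} if the pairing $\int_M\alpha\wedge\beta\wedge\omega^{n-1}$ on $H^1(M,\R)$ is non-degenerate. We call $\omega$ \emph{large} if there is a compatible almost complex structure $J$ such that
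\begin{equation}\label{large}
\omega(A)\geq c_1(A)+n-1
\end{equation}
for the class $A$ of every non-constant $J$-holomorphic sphere. For any $(M,\omega)$, the form $k\omega$ is large for all sufficiently big integers $k$. Indeed, comparing $\omega$ pointwise with a form representing $c_1$ gives a bound $c_1(A)\leq C\omega(A)$ for $J$-spheres, and $\omega(A)\geq1$.

\begin{theorem}\label{thm inj}
Let $(V,\lambda)\to(M,\omega)$ be a prequantization. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $[\omega]$ is a real multiple, possibly zero, of $c_1(TM)$ on $\pi_2(M)$;
\item[(B)] $(M,\omega)$ is of Lefschetz type and $\omega$ is large.
\end{itemize}
Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $\chi(M)\neq0$;
\item[(ii)] no subgroup of $\pi_1(M)$ isomorphic to $\Z^2$ meets the center of $\pi_1(M)$ non-trivially.
\end{itemize}
Then $\I$ is injective.
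\end{theorem}

The combination of (A) and (ii) contains the theorem of \cite{AS}. Condition (ii) holds, for instance, whenever the center of $\pi_1(M)$ is a torsion group. Condition (B) requires no proportionality between $[\omega]$ and $c_1$. It holds for every polarized projective surface with nef canonical class. It also holds for the product of a symplectic K3 surface and a surface of genus at least two, since a generic $J$ on the first factor has no spheres. There $c_1$ vanishes on $\pi_2$ while $[\omega]$ does not, which is the monotone case excluded in \cite{AS}. On a polarized projective manifold, Mori's cone theorem gives $c_1(A)\leq(n+1)\omega(A)$ for all curves, see \cite[Section 1.5]{La}. So we get the following.

\begin{corollary}
Let $(M,\omega)$ be a closed integral K\"ahler manifold of complex dimension $n$ which satisfies \textup{(i)} or \textup{(ii)}. Then $\I$ is injective for every prequantization over $(M,k\omega)$ with $k\geq2n$.
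\end{corollary}

Our main result is that \eqref{question} fails, even under assumption (A) and with trivial flux group.

\begin{theorem}\label{thm counter}
For every $r\geq7$ there is a prequantization $(V,\lambda)\to(M,\omega)$ with $\dim M=4r+4$ and $c_1(TM)=2r[\omega]$ on $\pi_2(M)$, such that
$$\Gamma_\omega=0\qquad\text{and}\qquad\ker\I\cong\Z^2.$$
In particular, infinitely many components of the group of strict contactomorphisms of $(V,\lambda)$ lie in the identity component of $\Cont(V,\xi)$.
\end{theorem}

Let us describe the proofs. A contact isotopy from $L_\alpha$ to the identity determines a central element $z\in\pi_1(M)$, and Theorem \ref{thm inj} follows from formulas that recover $[\alpha]$ from $z$. In case (A) the formula is topological. In case (B) it comes from holomorphic spheres in a compactification of the symplectization.

For Theorem \ref{thm counter} we start from squared Dehn twists of a complex surface $B$, which are smoothly but not symplectically trivial. They induce symplectomorphisms of a projective bundle $W\to B$, and $M$ is a $W$-bundle over $\T^2$ with these monodromies. Floer homology shows that the translations of $\T^2$ contribute nothing to $\Gamma_\omega$. However, $W$ is chosen so that its prequantization bounds a neighbourhood of a \emph{totally real} copy of $B$. For this reason the contact structure of $V$ does not see the twists, and the classes $\I(\alpha)$ coming from $\T^2$ have the same order as for the product $W\times\T^2$.

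We now turn to earlier work. Smoothly trivial contact mapping classes were found, among others, by Ding and Geiges \cite{DG}, Giroux and Massot \cite{GM}, Massot and Niederkr\"uger \cite{MN} and Gironella \cite{Gi}. To our knowledge, the theorem of \cite{AS} is the best previous result on $\I$. Since $\Gamma_\omega\subset\ker\I$, Theorem \ref{thm inj} implies the vanishing of certain flux groups. For results of that kind, which are the model for our two formulas, see \cite{LMP,KKM,Ata}. Case (A) refines the Maslov index argument of \cite{AS}, and the role of $\chi(M)$ goes back to Gottlieb \cite{Go} and Rosset \cite{Ro}. The use of an evaluation map of degree one in case (B) follows McDuff \cite{Mc}.

The symplectic non-triviality of squared Dehn twists is due to Seidel \cite{Se1}, and so is the idea of restricting the flux group of a mapping torus by Lagrangian Floer homology \cite{Se2}. The neighbourhoods of $B$ mentioned above are subcritical Stein domains of the kind studied by Biran and Cieliebak \cite{BC} and by Biran and Jerby \cite{BJ}. For contact structures on total spaces of contact fibrations we refer to Lerman \cite{Le2} and Presas \cite{Pr}.

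\subsection*{Questions and further discussion}
The Lefschetz condition cannot simply be deleted from (B). Tolman \cite{To} constructed a non-Hamiltonian symplectic circle action with exactly $32$ fixed points. After perturbing and rescaling the invariant form, this gives a large integral $\omega$ with $\chi(M)=32$ and $\Gamma_\omega\neq0$. We do not know whether largeness can be deleted for K\"ahler manifolds. The forms in Theorem \ref{thm counter} are not large, and our construction depends on the lines in the fibers of $W$ having area one. So \eqref{question} remains open for large $\omega$. We have not tried to minimize the dimension of the examples.

\subsection*{Outline of the paper}
Section \ref{sec2} describes $\I(\alpha)$ as a monodromy. Theorem \ref{thm inj} is proved in Section \ref{sec3}. Section \ref{sec4} contains the contact geometry needed for Theorem \ref{thm counter}, which is proved in Section \ref{sec5}.

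\section{Generalities on contact fibrations}\label{sec2}

We put $\S^1=\R/\Z$ and omit obvious pull-backs from the notation. Contact structures are co-oriented, and contactomorphisms preserve the co-orientation. As in \cite{AS}, the real Euler class of a circle bundle is minus the class of its curvature form.

A \emph{contact fibration} is a smooth fiber bundle over a compact manifold whose fibers are closed and carry a smoothly varying contact structure. We use Gray's theorem with parameters in the following form.
\begin{itemize}
\item[(G)] A contact fibration over $K\times[0,1]$ is isomorphic to the pull-back of its restriction to $K\times\{0\}$, by an isomorphism which is the identity over $K\times\{0\}$. Such an isomorphism may be prescribed over $K_0\times[0,1]$, where $K_0\subset K$ is a closed submanifold.
\end{itemize}
In particular, a contact fibration over $\S^1$ has a monodromy, which is a contact mapping class of the fiber over $0$. The monodromy is trivial if and only if the identity of this fiber extends to a trivialization.

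Let $(V,\lambda)\to(M,\omega)$ be a prequantization and let $\alpha=df$ with $f:M\to\S^1$. Let $g_f(v)=f(\pi(v))\cdot v$, and let $\varphi_\tau$ be the flow of the horizontal lift of the vector field $X_\alpha$ given by $\imath_{X_\alpha}\omega=-\alpha$. Then
$$g_f^*\lambda=\lambda+\alpha,\qquad\varphi_\tau^*(\lambda+\tau\alpha)=\lambda,\qquad L_\alpha=g_f\circ\varphi_1,$$
see \cite[Section 3]{AS}. We define
\begin{equation}\label{Valpha}
\VV_\alpha=(V\times\R)/\sim,\qquad(v,\tau+1)\sim(g_f(v),\tau).
\end{equation}

\begin{lemma}\label{monodromy}
The form $\lambda+\tau\alpha$ descends to a connection form $\lambda_\alpha$ on the circle bundle $\VV_\alpha\to M\times\S^1$, with curvature $\omega+d\tau\wedge\alpha$. It makes $\VV_\alpha\to\S^1$ a contact fibration with monodromy $\I(\alpha)$.
\end{lemma}
\begin{proof}
The first claim follows from $g_f^*\lambda=\lambda+\alpha$. The maps $\varphi_\tau$ trivialize the fibration over $[0,1]$, and $g_f$ identifies the fiber over $1$ with the fiber over $0$. So the monodromy is $g_f\circ\varphi_1$.
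\end{proof}

\section{The kernel of $\I$ and the center of $\pi_1(M)$}\label{sec3}

Throughout this section we assume that $[\alpha]\in\ker\I$. Using Lemma \ref{monodromy}, we fix an isomorphism of contact fibrations $V\times\S^1\cong\VV_\alpha$ which is the identity over $0$. Composing it with the projection $\VV_\alpha\to M$ gives a map
$$G:V\times\S^1\to M,\qquad G(\cdot,0)=\pi.$$
Let $z\in\pi_1(M)$ be the class of the loop $G(v,\cdot)$, where $v$ is a base point. It is central, because $\pi_1(V)\to\pi_1(M)$ is onto.

\begin{lemma}\label{euler}
If $z$ has infinite order, then $\chi(M)=0$.
\end{lemma}
\begin{proof}
Let $\hat\pi:\hat V\to\widetilde M$ be the pull-back of $V$ to the universal cover. The map $G$ lifts to a homotopy from $\hat\pi$ to $z\circ\hat\pi$. Hence $z-1$ annihilates the image of $\hat\pi_*$ in the equivariant Gysin sequence
$$H_j(\hat V,\C)\xrightarrow{\hat\pi_*}H_j(\widetilde M,\C)\to H_{j-2}(\widetilde M,\C).$$
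By induction on $j$, it acts nilpotently on $H_j(\widetilde M,\C)$.

The cellular complex $C_*$ of $\widetilde M$ is a finite complex of finitely generated free $\C[\pi_1(M)]$-modules. After inverting the central non-zero-divisor $z-1$, it becomes acyclic, hence contractible. Clearing denominators in a contraction shows that a power of $z-1$ is null-homotopic on $C_*$. This power then annihilates the reduced $\ell^2$-homology of $\widetilde M$. But the latter embeds equivariantly, as the space of harmonic chains, in a sum of copies of $\ell^2(\pi_1(M))$. There $z-1$ is injective, since $z$ has infinite order. So all $L^2$-Betti numbers of $M$ vanish. Their alternating sum is $\chi(M)$, see \cite[Theorem 1.35]{Lu}.
\end{proof}

Suppose that (A) holds, so that $e=[\omega]-a\,c_1(TM)$ vanishes on $\pi_2(M)$ for some $a\in\R$. Then $e$ is pulled back from $H^2(\pi_1(M),\R)$. For commuting $g,g'\in\pi_1(M)$, let $e(g,g')$ be its value on a torus whose coordinate circles represent $g$ and $g'$. This number does not depend on the torus. It vanishes unless $g$ and $g'$ generate a copy of $\Z^2$, since an abelian group of rank at most one has no real cohomology in degree two.

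\begin{proposition}\label{formula A}
If \textup{(A)} holds, then $\alpha(g)=e(g,z)$ for all $g\in\pi_1(M)$.
\end{proposition}
\begin{proof}
Choose a based loop $\delta$ in $V$ which projects to $g$. Consider the torus $\delta\times\S^1$ in $V\times\S^1\cong\VV_\alpha$ and its image $T$ under $G$. The form $\omega+d\tau\wedge\alpha$ is exact on $\VV_\alpha$, so $\omega(T)=\alpha(g)$. The bundle $G^*TM$ is the bundle of fiberwise contact hyperplanes of $\VV_\alpha$. Our trivialization identifies it, conformally symplectically, with the pull-back of $\xi$ from $V$. Hence $c_1(T)=0$ and $e(g,z)=\omega(T)$.
\end{proof}

Without (A) the Chern class does not determine $\omega(T)$, and we use holomorphic spheres instead.

\begin{proposition}\label{formula B}
If $\omega$ is large, then for all $\beta\in H^1(M,\R)$
$$n\int_M\alpha\wedge\beta\wedge\omega^{n-1}=\beta(z)\int_M\omega^n.$$
\end{proposition}
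\begin{proof}
\emph{Step 1: a compactification.}
Each fiber of $\VV_\alpha\cong V\times\S^1$ carries two contact forms for the same contact structure, namely $\lambda_\alpha$ and the form $\lambda'$ given by $\lambda$ on the factor $V$. Both Reeb flows are free circle actions. Choose $\varepsilon>0$ with $\varepsilon\lambda_\alpha<\lambda'$ on all fibers. In the symplectization of each fiber, take the region between the graphs of $\varepsilon\lambda_\alpha$ and $\lambda'$, and collapse the Reeb orbits on its two boundary components. This symplectic cut \cite{Le1} produces a bundle $\PP\to\S^1$ of closed symplectic manifolds $P_\tau$ of dimension $2n+2$.

The lower and upper boundaries become disjoint fiberwise symplectic submanifolds $\DD_0$ and $\DD_\infty$ of codimension two. Both are copies of $M\times\S^1$, with fiberwise forms $\varepsilon\omega$ and $\omega$ respectively. Their normal bundles have Chern classes $-[\omega+d\tau\wedge\alpha]$ and $[\omega]$. So the class $w\in H^2(\PP,\R)$ Poincar\'e dual to $[\DD_\infty]-[\DD_0]$ satisfies
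$$w|_{\DD_0}=[\omega+d\tau\wedge\alpha],\qquad w|_{\DD_\infty}=[\omega].$$
As a space, $\PP$ is the double mapping cylinder of $\DD_0\leftarrow V\times\S^1\to\DD_\infty$. Since $G^*\beta=\pi^*\beta+\beta(z)[d\tau]$, the Mayer--Vietoris sequence gives a class $\tilde\beta\in H^1(\PP,\R)$ which restricts to $\beta$ on $\DD_0$ and to $\beta+\beta(z)[d\tau]$ on $\DD_\infty$. Therefore
\begin{equation}\label{difference}
\int_\PP w^{n+1}\tilde\beta=\int_{\DD_\infty}w^n\tilde\beta-\int_{\DD_0}w^n\tilde\beta
=\beta(z)\int_M\omega^n-n\int_M\alpha\wedge\beta\wedge\omega^{n-1}.
\end{equation}
We have to show that this number is zero.

\emph{Step 2: spheres of small area.}
We use the standard transversality and compactness theorems for holomorphic spheres, see \cite{MS}. By Stokes' theorem, a class $A\in H_2(P_\tau)$ has area
\begin{equation}\label{area}
A\cdot\DD_\infty-\varepsilon\,A\cdot\DD_0.
\end{equation}
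Let $J$ be as in \eqref{large}. Choose a family $\mathbf J$ of compatible almost complex structures on the $P_\tau$ which makes the fibers of $\DD_0$ and $\DD_\infty$ holomorphic and restricts to $J$ on those of $\DD_0$. Over $\tau=0$ the two contact forms agree, so $P_0$ is the $S^2$-bundle over $M$ associated with $V$. There we take the sum of the horizontal lift of $J$ and a rotation invariant complex structure on $S^2$.

We claim that every non-constant $\mathbf J$-sphere of area at most $1-\varepsilon$ satisfies
\begin{equation}\label{alternative}
A\cdot\DD_\infty\geq1,\qquad\text{or}\qquad A\cdot\DD_\infty=0\ \text{ and }\ c_1(TP_\tau)(A)\leq1-n.
\end{equation}
Such a sphere does not lie in $\DD_\infty$, where areas are integers. So $A\cdot\DD_\infty\geq0$ by positivity of intersections. If $A\cdot\DD_\infty=0$, then $A\cdot\DD_0<0$ by \eqref{area}, so the sphere lies in $\DD_0$. It is then a $J$-sphere in $M$, and $c_1(TP_\tau)(A)=c_1(TM)(A)-\omega(A)\leq1-n$. This proves the claim.

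Condition \eqref{alternative} is preserved under sums of classes. By Gromov compactness, the claim therefore holds for all families $\mathbf J'$ close to $\mathbf J$. Choose such a $\mathbf J'$ generically, with no constraint along $\DD_0$ or $\DD_\infty$. The unparametrized simple spheres of Chern number $c$ in the fibers of $\PP$ then form an oriented manifold of dimension $2n-3+2c$. This is negative for $c\leq1-n$. So the second alternative in \eqref{alternative} does not occur for simple $\mathbf J'$-spheres, and hence it does not occur for their multiple covers either.

\emph{Step 3: the evaluation map.}
Let $\MM$ be the space of unparametrized $\mathbf J'$-spheres in the fibers of $\PP$ with $A\cdot\DD_0=A\cdot\DD_\infty=1$ and Chern number $2$. These spheres are simple and have area $1-\varepsilon$. By Step 2, each non-constant component of a Gromov limit has intersection number at least one with $\DD_\infty$, so there is only one such component. Hence $\MM$ is a closed oriented manifold of dimension $2n+1$. Let $\CC\to\MM$ be the universal curve, which is an oriented $S^2$-bundle, and let $\ev:\CC\to\PP$ be the evaluation map. Note that $\dim\CC=\dim\PP$.

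For the unperturbed $\mathbf J$, the projection $P_0\to M$ is holomorphic and $w|_{P_0}$ is the pull-back of $[\omega]$. So the stable curves in $P_0$ with the above intersection numbers are exactly the fibers of $P_0\to M$. They are regular, as their normal bundles are holomorphically trivial. By Gromov compactness and the implicit function theorem, for $\mathbf J'$ close to $\mathbf J$ every point of $P_0$ is a regular value of $\ev$ with exactly one preimage. Thus $\ev$ has degree $\pm1$.

The class $\ev^*w$ vanishes on the fibers of $\CC\to\MM$. By the Gysin sequence, both $\ev^*w$ and $\ev^*\tilde\beta$ are pulled back from $\MM$. So $\ev^*(w^{n+1}\tilde\beta)=0$ for dimension reasons, and \eqref{difference} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm inj}]
Suppose that $0\neq[\alpha]\in\ker\I$, and pick $g\in\pi_1(M)$ with $\alpha(g)\neq0$. In case (A), Proposition \ref{formula A} shows that $g$ and $z$ generate a copy of $\Z^2$. In case (B), Proposition \ref{formula B} with $\beta=\alpha$ gives $\alpha(z)=0$, while the Lefschetz condition gives some $\beta$ with $\beta(z)\neq0$. So $g$ and $z$ are independent in $H_1(M,\R)$, and again they generate a copy of $\Z^2$. Hence (ii) fails. Moreover $z$ has infinite order, so (i) fails by Lemma \ref{euler}.
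\end{proof}

\section{Families of prequantizations over the torus}\label{sec4}

We write $\sigma=(s,t)$ for points of $\T^2=\R^2/\Z^2$, and we put $K=\T^2\times\S^1$ and $K_0=\{0\}\times\S^1$.

Let $(Z,\eta)\to(W,\omega_W)$ be a prequantization with $\dim Z=2n-1$. A \emph{flat family} with fiber $Z$ is a bundle $\ZZ\to\T^2$ with a $1$-form, also called $\eta$, which is locally over $\T^2$ isomorphic to a product $Z\times U$ with the form pulled back from $Z$. We identify $Z$ with the fiber over $0$. The fiberwise Reeb flow makes $\ZZ$ a circle bundle over a manifold $M$, and $d\eta$ descends to a form $\Omega$ on $M$.

For each integer $k\geq1$ fix a prequantization $(Q_k,\mu_k)\to(\T^2,k\,ds\wedge dt)$. The tensor product of circle bundles gives a prequantization
$$V_k(\ZZ)=(\ZZ\otimes Q_k,\ \eta+\mu_k)\to(M,\ \Omega+k\,ds\wedge dt).$$
Similarly, a circle bundle $\ell\to K$ gives a contact fibration $\ZZ\otimes\ell\to K$, whose fiber over $(\sigma,\tau)$ is $Z_\sigma\times_{\S^1}\ell_{\sigma,\tau}$. We call two flat families $\ZZ^0,\ZZ^1$ with fiber $Z$ \emph{equivalent} if for every $\ell$ there is an isomorphism of contact fibrations $\ZZ^0\otimes\ell\cong\ZZ^1\otimes\ell$ which is the identity over $K_0$. It need not respect the contact forms or the circle actions.

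\begin{proposition}\label{closing}
Let $\ZZ^0$ and $\ZZ^1$ be equivalent and let $[\alpha]\in H^1(\T^2,\Z)$. For all sufficiently large $k$, the class $\I(\alpha)$ has the same order for $V_k(\ZZ^0)$ as for $V_k(\ZZ^1)$.
\end{proposition}
\begin{proof}
Applying \eqref{Valpha} to the trivial circle bundle over $\T^2$ gives a circle bundle $\ell\to K$ with a connection that is flat on each $\T^2\times\{\tau\}$. The fibration of Lemma \ref{monodromy} for $V_k(\ZZ^i)$ is $\ZZ^i\otimes\ell\otimes Q_k\to\S^1$. It suffices to show that these two contact fibrations are isomorphic.

Let $\eta^i$ be the connection form of $\ZZ^i\otimes\ell$. We only consider its restrictions to the slices on which $\tau$ is constant. Let $D'\subset\T^2$ be a disc around $0$. By flatness, a trivialization of $\ell|_{K_0}$ identifies both $\ZZ^i\otimes\ell$ over $D'\times\S^1$ with $Z\times D'\times\S^1$, in such a way that $\eta^i=\eta$ on each slice. The given isomorphism becomes a map $D'\times\S^1\to\Cont(Z,\ker\eta)$ which equals $\Id$ on $K_0$. We precompose it with a self-map of $D'$ which is the identity near the boundary and maps a neighbourhood of a smaller closed disc $D$ to $0$. Using the modified isomorphism, we identify the two fibrations with a single one, $\YY\to K$. The forms
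$$\eta^u=(1-u)\eta^0+u\eta^1,\qquad u\in[0,1],$$
all define the given contact structures on the fibers of $\YY$. Over a neighbourhood of $D\times\S^1$ they all equal $\eta$, and the two circle actions agree.

Put $\Sigma=\T^2\setminus\operatorname{int}D$. For a $1$-form $\mu$ defined near $\Sigma$, we have on each slice
\begin{equation}\label{volume}
(\eta^u+\mu)\wedge(d\eta^u+d\mu)^n=\eta^u\wedge(d\eta^u)^n+\mu\wedge(d\eta^u)^n+n\,\eta^u\wedge(d\eta^u)^{n-1}\wedge d\mu.
\end{equation}
Here $\eta^u\wedge(d\eta^u)^{n-1}\wedge ds\wedge dt$ is a volume form. By compactness, there is $C>0$ such that \eqref{volume} is a volume form over $\Sigma$ for all $u$ and $\tau$, provided that $d\mu\geq C(1+|\mu|)\,ds\wedge dt$. To find such a $\mu$, take a function $x\geq1$ on $\T^2$ whose critical points lie in $\operatorname{int}D$, and put $\mu=e^{cx}(x_s\,dt-x_t\,ds)$. Then
$$d\mu=e^{cx}\bigl(c|dx|^2+x_{ss}+x_{tt}\bigr)\,ds\wedge dt,$$
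so any sufficiently large constant $c$ works.

For every $k>\int_\Sigma d\mu$, the form $d\mu$ extends from a small neighbourhood of $\Sigma$ to an area form on $\T^2$ of total area $k$. This is the curvature of a connection on $Q_k$. In a trivialization near $\Sigma$, the connection differs from $\mu$ by a closed form, which extends to a closed form on $\T^2$. Subtracting it, we obtain a connection $\mu$ on $Q_k$ which has positive curvature and extends the given $1$-form.

The trivialization of $Q_k$ near $\Sigma$ and the common circle action near $D$ identify $\ZZ^0\otimes\ell\otimes Q_k$ with $\ZZ^1\otimes\ell\otimes Q_k$. On each slice of this manifold, $\eta^u+\mu$ is a contact form: over $\Sigma$ by the choice of $\mu$, and over $D$ because it is a connection form with curvature $\omega_W+d\mu$. For $i=0,1$, the linear path from $\eta^i+\mu$ to $\eta^i+\mu_k$ also consists of connection forms with symplectic curvature. Now apply (G).
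\end{proof}

Our next aim is to produce equivalent families. A Hermitian metric on a holomorphic vector bundle $E$ is \emph{negative}, in the sense of Griffiths, if its squared norm $\rho$ is strictly plurisubharmonic away from the zero section. Such metrics form a convex set. For a negative metric, the unit sphere bundle $S(E)$ with the form $\eta=-\frac1{4\pi}d\rho\circ J$ is a prequantization of a K\"ahler form on the bundle $\P(E)$ of lines in $E$.

Consider more generally the following data: a bundle $\BB\to K$ with closed fibers, a Euclidean vector bundle $\XX\to\BB$ with squared norm $\rho$, and a smooth family $J$ of complex structures on the fibers of $\XX\to K$ for which $\rho$ is strictly plurisubharmonic \emph{everywhere}. Each level $\{\rho=c\}$ with $c>0$ is a contact fibration over $K$, with form $-d\rho\circ J$. At a point of the zero section $\BB$, the Levi form of $\rho$ is
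\begin{equation}\label{levi}
v\mapsto\Hess\rho(v,v)+\Hess\rho(Jv,Jv).
\end{equation}
So the fibers of $\BB$ are totally real, and we have the complex vector bundle
$$\nu=T^v\XX|_\BB\,/\,(T^v\BB\otimes_\R\C),$$
where $T^v$ denotes the tangent bundle along the fibers over $K$.

\begin{lemma}\label{germ}
Let $(\BB^i,\XX^i,\rho^i,J^i)$, $i=0,1$, be two sets of such data which coincide over $K_0$. Suppose that there is a diffeomorphism $\BB^0\to\BB^1$ over $K$ covered by an isomorphism $\nu^0\to\nu^1$, both equal to the identity over $K_0$. Then the contact fibrations $\{\rho^0=1\}$ and $\{\rho^1=1\}$ are isomorphic, by an isomorphism which is the identity over $K_0$.
\end{lemma}
\begin{proof}
We make all choices for $i=0$ and $i=1$ agree over $K_0$. After choosing complex complements of $T^v\BB^i\otimes\C$, the assumption gives a complex linear isomorphism $T^v\XX^0|_{\BB^0}\to T^v\XX^1|_{\BB^1}$ which extends the differential of $\BB^0\to\BB^1$. Using fiberwise exponential maps, we realize it as the differential of a diffeomorphism over $K$ between neighbourhoods of the zero sections. So we may assume that the two neighbourhoods are equal, that $\BB^0=\BB^1=\BB$, and that $J^0=J^1$ at the points of $\BB$.

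The endomorphism $\Theta=\frac12(1-J^1J^0)$ satisfies $\Theta J^0=J^1\Theta$, and it is the identity wherever $J^0=J^1$. Conjugating $J^0$ by $(1-u)+u\Theta$ gives, near $\BB$, a path of almost complex structures $J^u$ from $J^0$ to $J^1$ which is constant along $\BB$. Put $\rho^u=(1-u)\rho^0+u\rho^1$. Formula \eqref{levi} holds at critical points for any almost complex structure, so $\rho^u$ is strictly $J^u$-plurisubharmonic near $\BB$. Also $\rho^u$ has a Morse--Bott minimum along $\BB$. For small $c>0$, the levels $\{\rho^u=c\}$ therefore form a contact fibration over $K\times[0,1]$, which is independent of $u$ over $K_0$. We apply (G) to it, and to the two families of levels $c\leq\rho^i\leq1$.
\end{proof}

Fix $r\geq7$. We view the fiber of $F=\Hom(\C^{r+1},\mathcal O(-1))$ over $x\in\C P^r$ as the space of endomorphisms of $\C^{r+1}$ with image in the line $x$, with the Hilbert--Schmidt norm. The trace is a holomorphic surjection $\tr:F\to\mathcal O$ with kernel $T^*\C P^r$. The complement of the zero section in $F\otimes\C^2$ embeds holomorphically in $\End(\C^{r+1})\otimes\C^2$. So the metric on $F\otimes\C^2$ is negative, and so is its restriction $h$ to the bundle
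$$E=T^*\C P^r\otimes\C^2$$
of rank $2r$. Below we identify circle bundles with Hermitian line bundles.

\begin{proposition}\label{flexible}
Let $(B_\sigma)_{\sigma\in\T^2}$ be a smooth family of closed complex surfaces in $\C P^r$. Suppose that it has a smooth trivialization as $B_0\times\T^2$, equal to the identity over $0$, in which the vertical tangent bundle and $T^*\C P^r$ are isomorphic, as complex vector bundles, to pull-backs from $B_0$. Then for every $\ell\to K$ the contact fibrations over $K$ with fibers
$$S(E|_{B_\sigma}\otimes\ell_{\sigma,\tau})\qquad\text{and}\qquad S(E|_{B_0}\otimes\ell_{\sigma,\tau})$$
are isomorphic, by an isomorphism which is the identity over $K_0$.
\end{proposition}
\begin{proof}
The orthogonal projections onto the lines $x$ form a smooth section $\Pi$ of $F$. It has norm one and trace one, and it is orthogonal to $T^*\C P^r$. For a complex surface $B\subset\C P^r$, a Hermitian plane $H$ and $w\in H$, consider the complex manifold
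$$X(B,w)=\{v\in F|_B\otimes H\mid(\tr\otimes\Id)(v)=w\}.$$
The diffeomorphism $v\mapsto v-\Pi\otimes w$ carries its complex structure to a complex structure $J_w$ on the total space of $T^*\C P^r|_B\otimes H$. This structure depends smoothly on $w$, and $J_0$ is the usual one. The squared norm $\rho$ corresponds to $|v|^2-|w|^2$. So $\rho$ is strictly $J_w$-plurisubharmonic away from the zero section. If $w\neq0$ this holds everywhere, because $X(B,w)$ misses the zero section of $F\otimes H$.

Now let $H=\ell\oplus\ell$, so that $E\otimes\ell=T^*\C P^r\otimes H$. Since $H$ has real rank four and $\dim K=3$, it has a nowhere vanishing section $w$. The structures $J_{uw}$, $u\in[0,1]$, deform both of our contact fibrations, and the two deformations coincide over $K_0$. By (G), it suffices to compare the fibrations at $u=1$. We do this with Lemma \ref{germ}.

The given trivialization identifies both zero sections with $B_0\times K$. Since $X(B,w)\to B$ is a holomorphic affine bundle modelled on $T^*\C P^r\otimes H$, we have in complex K-theory
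$$[\nu^i]=[T^*\C P^r\otimes H]+[T^v\BB^i]-[T^v\BB^i\otimes_\R\C].$$
By assumption $[\nu^0]=[\nu^1]$. The two bundles coincide over $B_0\times K_0$. This is a retract of $B_0\times K$, so the relative K-group of the pair injects into the absolute one. Hence the identity over $B_0\times K_0$ extends to a stable isomorphism $\nu^0\to\nu^1$. The complex rank is $2r-2\geq12$ and $\dim(B_0\times K)=7$, so it extends to an actual isomorphism. Thus Lemma \ref{germ} applies.
\end{proof}

\section{A prequantization with $\ker\I\neq\Gamma_\omega$}\label{sec5}

We first construct a singular surface in an aspherical threefold. Let $x,y,z$ be affine coordinates on $(\C P^1)^3$, and put $z_1=z$ and $z_2=z-1$. Let $q$ be a polynomial of degree $8$ with simple zeros, none of them at $0$ or $1$. The equation
$$xy\,q(z)=z_1^4z_2^4$$
defines a divisor of the line bundle $\mathcal O(1,1,8)$, whose only singular points are $(0,0,0)$ and $(0,0,1)$.

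Let $C$ be a curve of genus two, and let $Y=C^3\to(\C P^1)^3$ be a product of double covers. We compose this map with a generic element of $\operatorname{PGL}(2,\C)^3$. By Kleiman's transversality theorem \cite{Kl}, it is then transverse to the smooth part of the divisor and unramified over the two singular points. So the preimage $B_*\subset Y$ is an ample divisor with finitely many singular points. We say that a singular point has \emph{type} $i$ if $z_i=0$ there. Near a point of type $1$ we define coordinates by
$$\zeta_1+i\zeta_2=-x\,q(z)/z_2^4,\qquad\zeta_1-i\zeta_2=y,\qquad\zeta_3=z_1,$$
and near a point of type $2$ we exchange $z_1$ and $z_2$. In these coordinates $B_*=\{\zeta_1^2+\zeta_2^2+\zeta_3^4=0\}$. Since $r\geq7$, we can fix a holomorphic embedding $Y\subset\C P^r$.

\begin{lemma}
There are $R>0$ and a negative metric $h'$ on $E|_Y$ which, on each of the balls $\{|\zeta|\leq3R\}$ around the singular points, equals $e^{|\zeta|^2}\Id$ in a holomorphic frame.
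\end{lemma}
\begin{proof}
Near a singular point choose a holomorphic frame with $h=\Id+O(|\zeta|^2)$, and put $h_1=e^{|\zeta|^2}\Id$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
$$h'=h+\vartheta(\varepsilon\log|\zeta|)\,(h_1-h).$$
The first and second derivatives of the cut-off factor are $O(\varepsilon/|\zeta|)$ and $O(\varepsilon/|\zeta|^2)$, while $h_1-h$ vanishes to second order at $0$. So on the unit sphere bundle, the Levi form of the squared $h'$-norm differs by $O(\varepsilon)$ from a convex combination of those for $h$ and $h_1$. Both of these are uniformly positive, so $h'$ is negative for small $\varepsilon$.
\end{proof}

We take $R$ so small that the balls are disjoint, and we put $N=2r-1$. The metric $h'$ gives a K\"ahler form $\omega_\P$ on $\P(E|_Y)$. Over each ball, this manifold is the symplectic product of the ball, with the form $\omega_0=\frac{i}{2\pi}\partial\bar\partial|\zeta|^2$, and $(\C P^N,\omega_{FS})$, where lines have area one. Also $\omega_Y=\frac{i}{4\pi r}\partial\bar\partial\log\det h'$ is a K\"ahler form on $Y$ which equals $\omega_0$ on the balls.

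Next we smooth $B_*$. For small $\delta>0$ and $|a|\leq\delta$, put
$$p_a(z)=(z^2-4\delta^2)(z^2-a^2),\qquad g_s(z)=p_{\delta e^{2\pi is}}(z)-z^4.$$
Let $\kappa_i:Y\to[0,1]$ be a smooth function which equals $1$ on the balls $\{|\zeta|\leq R\}$ of type $i$ and vanishes outside the balls $\{|\zeta|\leq2R\}$ of type $i$. For $u\in[0,1]$ put $\kappa_i^u=u+(1-u)\kappa_i$. For $\sigma=(s,t)\in\T^2$ we define $B^u_\sigma\subset Y$ by
\begin{equation}\label{family}
xy\,q(z)=\bigl(z_1^4+\kappa_1^u\,g_s(z_1)\bigr)\bigl(z_2^4+\kappa_2^u\,g_t(z_2)\bigr),
\end{equation}
read as the vanishing of a smooth section of the pull-back of $\mathcal O(1,1,8)$.

On a ball $\{|\zeta|\leq R\}$ this equation says that $xy$ is a unit times a polynomial $p_a(z_i)$ with simple zeros. Outside these balls the section is $C^1$-close to the one defining $B_*$. So for small $\delta$ every $B^u_\sigma$ is smooth. It is complex outside the shells $\{R\leq|\zeta|\leq2R\}$, and $\omega_0$-symplectic inside them. By the product structure over the balls, $\P(E|_{B^u_\sigma})$ is a symplectic submanifold of $\P(E|_Y)$. Its prequantization is the $h'$-unit sphere bundle $S(E|_{B^u_\sigma})$. The surfaces $B^1_\sigma$ are complex everywhere.

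Let $\ZZ\to\T^2$ be the bundle with fibers $S(E|_{B^0_\sigma})$, with the form $\eta$ pulled back from $S(E|_Y)$. We put
$$M=\ZZ/\S^1,\qquad B=B^0_0,\qquad W=\P(E|_B),\qquad Z=S(E|_B).$$

\begin{lemma}\label{equivalent}
The bundle $\ZZ$ is a flat family, and it is equivalent to $Z\times\T^2$.
\end{lemma}
\begin{proof}
The surface $B^0_\sigma$ depends on $s$ only inside the balls of type $1$, and on $t$ only inside those of type $2$. So the lifts of $\partial_s$ and $\partial_t$ to $M$ which are $\Omega$-orthogonal to the fibers have the form $\partial_s+X_1$ and $\partial_t+X_2$. Here $X_i$ is supported over the balls of type $i$, where it is a vector field on the ball factor. The supports are disjoint, so $\Omega$ vanishes on this pair of lifts, and hence both lie in $\ker\Omega$. Their horizontal lifts to $\ZZ$ lie in $\ker\eta\cap\ker d\eta$. So they preserve $\eta$. They also commute, since their bracket is tangent to the fibers over $\T^2$ and lies in both kernels. Their flows give the required local product structure.

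Let $\ell\to K$ be given. We deform $\ZZ\otimes\ell$ by moving $u$ from $0$ to $1$, and then moving the metric linearly from $h'$ to $h$. We deform $(Z\times\T^2)\otimes\ell$ in the same way, using the surfaces $B^u_0$. The two deformations coincide over $K_0$. By (G), it remains to check that the family $(B^1_\sigma)$ satisfies the assumption of Proposition \ref{flexible}.

This family is the restriction to $|a_1|=|a_2|=\delta$ of the family $xy\,q(z)=p_{a_1}(z_1)p_{a_2}(z_2)$ over the bidisc $|a_1|,|a_2|\leq\delta$. Its fibers are singular only at the points $x=y=z_i=a_i=0$. After absorbing a unit into $x$, the equation near these points is $xy=(z_i-a_i)(z_i+a_i)$. There we perform Atiyah's simultaneous resolution \cite{At}, that is, we blow up the ideal $(x,z_i-a_i)$. This changes nothing away from those points. The result is a proper holomorphic submersion onto the bidisc, with a map to $Y\subset\C P^r$. As the bidisc is contractible, this submersion is smoothly trivial, and every complex vector bundle on its total space is isomorphic to a pull-back from a fiber. Restricting to the torus gives the assumption.
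\end{proof}

Let $\psi_1,\psi_2$ be the monodromies of $M\to\T^2$ given by the two lifts above. They are commuting symplectomorphisms of $W$. The map $\psi_i$ is supported over the balls of type $i$, where it is the product of a symplectomorphism of the base and the identity of $\C P^N$. For $m\in\Z^2$ write $\psi^m=\psi_1^{m_1}\psi_2^{m_2}$. From now on $V=V_k(\ZZ)$. Its base is
\begin{equation}\label{M}
M=(W\times\R^2)/\sim,\qquad(w,\sigma+m)\sim(\psi^m(w),\sigma),\qquad\omega=\omega_W+k\,ds\wedge dt,
\end{equation}
of dimension $4r+4$.

\begin{proposition}\label{kernel}
We have $c_1(TM)=2r[\omega]$ on $\pi_2(M)$. For all sufficiently large $k$,
$$\ker\I=k\,H^1(\T^2,\Z)\subset H^1(M,\Z).$$
\end{proposition}
\begin{proof}
The class $c_1(\P(E|_Y))-2r[\omega_\P]$ is pulled back from $Y$. So is the normal bundle of $M$ in $\P(E|_Y)\times\T^2$, by \eqref{family}. Hence
$$e=[\omega]-\tfrac1{2r}c_1(TM)=e_Y+k[ds\wedge dt]$$
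for some $e_Y\in H^2(Y,\R)$. This class vanishes on $\pi_2(M)$, because $Y\times\T^2$ is aspherical.

The surface $B$ is isotopic in $Y$ to the smooth ample divisor $B^1_0$. By the Lefschetz hyperplane theorem, $B$ is connected and $M\to Y\times\T^2$ is an isomorphism on $\pi_1$. The center of $\pi_1(M)=\pi_1(C)^3\times\Z^2$ is $\Z^2$. For $m$ in the center, $e(\cdot,m)=k\,(ds\wedge dt)(\cdot,m)$. So Proposition \ref{formula A} gives $\ker\I\subset kH^1(\T^2,\Z)$.

On the product $(W\times\T^2,\omega_W+k\,ds\wedge dt)$, the classes $k[ds]$ and $k[dt]$ are fluxes of loops of translations. So for $V_k(Z\times\T^2)$ the orders of $\I(ds)$ and $\I(dt)$ divide $k$. By Lemma \ref{equivalent} and Proposition \ref{closing}, the same holds for $V$ when $k$ is large.
\end{proof}

It remains to compute the flux group. Here the twists $\psi_1$ and $\psi_2$ do matter.

\begin{lemma}\label{floer}
For every $m\in\Z^2\setminus\{0\}$ there are closed Lagrangians $\Lambda,\Lambda'\subset W$ with $\psi^m(\Lambda)\cap\Lambda'=\emptyset$ and the following property. If $T$ is a flat symplectic $2$-torus with coordinate circles $c$ and $c'$, then no Hamiltonian diffeomorphism of $W\times T$ displaces $\Lambda\times c$ from $\Lambda'\times c'$.
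\end{lemma}
\begin{proof}
By symmetry assume $m_1\neq0$, and fix a ball of type $1$. In it,
$$U=B\cap\{|\zeta|\leq R\}=\{\zeta_1^2+\zeta_2^2+p_\delta(\zeta_3)=0,\ |\zeta|\leq R\}$$
is an $A_3$ Milnor fiber. Let $\gamma$ be an embedded arc in $\{|\zeta_3|<3\delta\}$ which meets the zeros of $p_\delta$ exactly in its two end points. It defines the Lagrangian sphere
$$S_\gamma=\bigl\{\zeta\ \big|\ \zeta_3\in\gamma,\ (\zeta_1,\zeta_2)=\sqrt{-p_\delta(\zeta_3)}\,(\cos\phi,\sin\phi),\ \phi\in\R\bigr\},$$
which lies in $\{|\zeta|<R/2\}$ as $\delta$ is small. By Khovanov and Seidel \cite[Theorem 1.3 and Section 6]{KS}, the dimension over $\Z_2$ of the Floer homology $HF(S_\gamma,S_{\gamma'})$ in $U$ is twice the geometric intersection number of $\gamma$ and $\gamma'$.

Let $\gamma_0=[-2\delta,-\delta]$ and $\gamma'=[\delta,2\delta]$, and put
$$\Lambda=\psi^{-m}(S_{\gamma_0}\times\R P^N),\qquad\Lambda'=S_{\gamma'}\times\R P^N.$$
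Clearly $\psi^m(\Lambda)$ misses $\Lambda'$. As $s$ runs from $0$ to $-m_1$, the zeros $\pm\delta e^{2\pi is}$ make $|m_1|$ full turns, and they drag $\gamma_0$ to an arc $\gamma$. The geometric intersection number of $\gamma$ and $\gamma'$ is $|m_1|$, since they can be drawn with $|m_1|$ crossings, all of the same sign. So $HF(S_\gamma,S_{\gamma'})\neq0$. Parallel transport of the spheres over the intermediate arcs gives a Lagrangian isotopy from $\Lambda$ to $S_\gamma\times\R P^N$. It is Hamiltonian, as $H^1(S^2\times\R P^N,\R)=0$. It therefore suffices to show that
$$L=S_\gamma\times\R P^N\times c\qquad\text{and}\qquad L'=S_{\gamma'}\times\R P^N\times c'$$
have non-zero Floer homology in $W\times T$.

Consider a disc with boundary on $L$ or $L'$, or an annulus with one boundary circle on each. Projecting to $T$ shows that its boundary circles have degree zero on $c$ and $c'$. So they bound discs inside $U\times\C P^N\times T$ which come from $(\C P^N,\R P^N)$. By Proposition \ref{kernel}, the Maslov index on all such discs and annuli is $4r$ times the area, and the minimal Maslov number is $2r\geq3$. Thus $HF(L,L')$ is defined over $\Z_2$ and is invariant under Hamiltonian isotopies \cite{Oh}. We also recall from \cite{Oh} that $HF(\R P^N,\R P^N)\cong H_*(\R P^N,\Z_2)$ in $\C P^N$.

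Make the Lagrangians transverse by small Hamiltonian perturbations in the factors $U$ and $\C P^N$. Choose a time-dependent $\omega_Y$-compatible almost complex structure $J_B$ on $B$ which is regular for the two spheres in $U$, and which is the integrable one on $\{R/2\leq|\zeta|\leq R\}$ and outside the balls of radius $5R/2$. On $W$ we use the integrable structure outside the balls, and $J_B\oplus J_F$ over the balls. Here $J_F$ is an $\omega_{FS}$-compatible structure depending on time and on the base point. It is standard near $|\zeta|=3R$, and over $U$ it is independent of the base point and regular for the two copies of $\R P^N$. On $T$ we use the flat complex structure. The projection $W\times T\to B$ is then holomorphic.

We claim that the projection $v$ to $B$ of any Floer strip stays in $U$. This is the integrated maximum principle of \cite[Lemma 7.2]{AbS}. Lift $v$ to the contractible universal cover $\widetilde Y$. Its boundary and its two limits lie in a single lift of the ball $\{|\zeta|<R/2\}$. Choose a primitive $\theta$ of $\omega_Y$ on $\widetilde Y$ which equals $-\frac1{4\pi}d|\zeta|^2\circ J$ on the corresponding lift of $\{|\zeta|\leq R\}$. For generic $R'\in(R/2,R)$, the part $\Delta$ of the strip which is mapped outside the open ball of radius $R'$ in this lift is a compact surface, and $v$ is transverse to $\{|\zeta|=R'\}$. If $\Delta$ is non-empty, so is its boundary. The function $|\zeta\circ v|^2$ strictly decreases along the outward normal of $\partial\Delta$, so holomorphicity gives $v^*\theta<0$ on $\partial\Delta$. Then
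$$0\leq\int_\Delta v^*\omega_Y=\int_{\partial\Delta}v^*\theta<0,$$
a contradiction. This proves the claim.

So all Floer strips lie in $U\times\C P^N\times T$, where the data are split and regular. The Floer complex is therefore a tensor product. Since $c$ and $c'$ meet once, we get
$$HF(L,L')\cong HF(S_\gamma,S_{\gamma'})\otimes H_*(\R P^N,\Z_2)\neq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm counter}]
Take $k$ as in Proposition \ref{kernel}. We have to show that $\Gamma_\omega=0$. Since $\Gamma_\omega\subset\ker\I=kH^1(\T^2,\Z)$, a non-zero element of $\Gamma_\omega$ is the flux of the path
$$(w,\sigma)\mapsto(w,\sigma+\tau m),\qquad\tau\in[0,1],$$
for some $m\in\Z^2\setminus\{0\}$. The end point of this path is then the time-one map of a time-dependent Hamiltonian $H$ on $M$.

Lift $H$ to $W\times\R^2$. By \eqref{M}, its time-one map there is $(w,\sigma)\mapsto(\psi^{m'}(w),\sigma+m-m')$ for some $m'\in\Z^2$. The forms $ds(X_H)\,\omega^n$ and $dt(X_H)\,\omega^n$ are exact on $M$, so the mean displacement of $\sigma$ is zero. Hence $m'=m$, and the lifted time-one map is $\psi^m\times\Id$.

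Let $b$ be a compactly supported smooth function on $\R^2$ which equals $1$ on the unit disc. The lifted $H$ and its derivatives are bounded. So the $\R^2$-component of the Hamiltonian vector field of $b(\sigma/\varrho)H$ is bounded by a constant $C_0\geq1$ independent of $\varrho\geq1$. Fix $\varrho>2C_0$, and let $\Psi$ be the time-one map of this Hamiltonian. It changes $\sigma$ by at most $C_0$, and it equals $\psi^m\times\Id$ on $\{|\sigma|\leq C_0\}$.

Let $\Lambda$ and $\Lambda'$ be as in Lemma \ref{floer}, and consider a point $(w,0,t)$ with $w\in\Lambda$. If $|t|\leq C_0$, its image under $\Psi$ has $W$-component $\psi^m(w)\notin\Lambda'$. If $|t|>C_0$, its image has non-zero $t$-coordinate. Therefore
$$\Psi(\Lambda\times\{0\}\times\R)\cap(\Lambda'\times\R\times\{0\})=\emptyset.$$
The Hamiltonian generating $\Psi$ has compact support. So we may regard it as a Hamiltonian on $W\times T$, where $T$ is obtained from a large square centered at $0$ by identifying opposite sides. This contradicts Lemma \ref{floer}.
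\end{proof}

\end{document}
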